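# A Short Proof of the Metrization Theorems of Synthetic Topology

Claude

*Autonomous unpublished manuscript*

## Abstract

In synthetic topology a metric space is *metrized* when its balls generate its intrinsic topology. Lešnik reduced the metrization of all complete separable spaces to that of the Baire space or the Urysohn space, and the metrization of all complete totally bounded spaces to that of the Cantor space or the Hilbert cube. We give a short self-contained proof of these four reductions under the original hypotheses. Instead of verifying that embeddings have located images, we change the metric of the ambient space. As a by-product, the Urysohn space can be replaced by the sequence space $c_0$.

**Math. Subj. Class.:** 03F60, 03G30, 54E35

**Keywords:** synthetic topology, metric spaces, located subsets, constructive mathematics

## Introduction

### Overview

In synthetic topology [3] every set carries a topology. A metric space therefore carries two, and one asks when they agree. The central result of Lešnik's thesis [5] is that for complete separable spaces (**CMS**s) and complete totally bounded spaces (**CTB**s) it suffices to test a single space.

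**Main Theorem** ([5, Theorems 4.36, 4.44 and 4.56]).

**A.** *Assume $\mathsf{AC}_\Sigma(\mathbb N,\mathbb N)$.*

1. *If the Baire space is metrized, so is every CMS.*
2. *If the Cantor space is metrized, so is every CTB.*

**B.** *Assume that strongly located subsets of metric spaces are subspaces.*

1. *If the Hilbert cube is metrized, so is every CTB.*
2. *If the Hilbert cube is compact and $\mathbb R$ is Hausdorff, every CTB is compact.*
3. *If some Urysohn space is metrized, so is every CMS.*

Part A is joint work of Bauer and Lešnik, and A1 also appears in [2]. The original proof uses constructions of completions, a theory of metric quotient maps, reweighted copies of the Cantor space and the Hilbert cube, and two separate proofs that an embedding has a located image. We need none of these, and we quote no lemma from [2] or [5]. The contents and their sources are as follows.

- Section 1 extracts from completeness the one property we use. It is a countable form of Richman's Cauchy families [8]. Adjoining a point to make a space inhabited is an idea from [5].
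- Section 2 proves the Main Theorem. It opens with a single transfer lemma that serves both halves.
  - Section 2.1 proves A, using the standard parametrization by fast Cauchy sequences [9, 7.2.4].
  - Section 2.2 proves B from one criterion, Lemma 2.4, which I believe is new. Being a subspace does not depend on the metric, so we may choose a metric in which the distance to our subset is evident. Adding a real function to a metric is itself a classical device. In the Urysohn case we control distances to a dense sequence, as in [5, Proposition 4.55] (compare Normann [7, Lemma 3.9]), but we do so with Katětov's formula [4].
- Section 3 is not needed for the Main Theorem. It shows that $c_0$ can replace the Urysohn space, which also appears to be new. It then derives the concluding theorem of [5], on the gros topos, without constructing a Urysohn space.

### Terminology and Notation

The setting is that of [5, Chapter 4].

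- We reason in the internal logic of a topos with natural numbers. Only finite and unique choice are used, unless stated otherwise.
- The set $\Sigma\subseteq\Omega$ of *open* truth values is closed under finite meets and countable joins. A subset is *open* when membership in it is. Thus preimages of open sets are open.
- A subset $Z\subseteq Y$ is a *subspace* when each open subset of $Z$ has the form $Z\cap V$ with $V$ open in $Y$. A set $X$ is *compact* when $\forall x.\,x\in U$ is open for every open $U\subseteq X$. A map $f\colon I\to Y$ is *overt* when $\exists i.\,f(i)\in V$ is open for every open $V\subseteq Y$.
- $\mathsf{AC}_\Sigma(\mathbb N,\mathbb N)$ says that every total open relation from $\mathbb N$ to $\mathbb N$ contains the graph of a map.
- $\mathbb R$ consists of the Dedekind cuts of $\mathbb Q$ with both halves open, so $<$ is an open relation. It is *Hausdorff* when $(t=t'\Rightarrow p)$ is open for all reals $t,t'$ and all open $p$.
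- A sequence of reals $r_n$ *gets small* when all $r_n\ge0$ and for each $\varepsilon>0$ some $r_n<\varepsilon$.
- Metrics take values in $\mathbb R$ and are denoted by $d$. The balls $B(x,r)$ and $\overline B(x,r)$ are defined by $<$ and $\le$ respectively. A space is *metrized* when every open subset equals $\bigcup_{i\in I}B(x_i,r_i)$ for some overt map $i\mapsto(x_i,r_i)$.
- $X$ is *separable* when it comes with a sequence $s\colon\mathbb N\to\mathbf 1+X$ whose terms in $X$ are metrically dense. It is *totally bounded* when it also comes with numbers $a_k$ such that the balls $B(s_n,2^{-k})$ with $n<a_k$ and $s_n\in X$ cover $X$. It is *complete* when every isometry from $X$ onto a dense subset of a pseudometric space has an isometric left inverse.
- $Z\subseteq Y$ is *strongly located* when, for each $y\in Y$, the distances $d(y,z)$ with $z\in Z$ have an infimum in $\mathbb R$, and $Z$ is the set where this infimum vanishes. Infima are strict: every larger real exceeds one of the distances.
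- The Baire space $\mathbb N^{\mathbb N}$, the Cantor space $\{0,1\}^{\mathbb N}$ and the Hilbert cube $[0,1]^{\mathbb N}$ have the metric $\sup_n2^{-n}\min(1,|y_n-y'_n|)$.
- A *Urysohn space* is a complete space $\mathbb U$ with a dense sequence $(u_n)$ and a map $E$. This map takes any finite list of pairs $(p_i,\omega_i)\in\mathbb U\times\mathbb R$ satisfying $|\omega_i-\omega_j|\le d(p_i,p_j)\le\omega_i+\omega_j$ to a point at distance $\omega_i$ from each $p_i$.

## 1 Limits in Metric Spaces

Without choice, a point need not be the limit of a subsequence of $(s_n)$. We therefore keep all the terms and attach an error bound to each.

**Definition 1.1.** An *approximation* in $X$ is a sequence of pairs $(p_n,r_n)\in X\times\mathbb R$ such that $(r_n)$ gets small and $d(p_m,p_n)\le r_m+r_n$ for all $m,n$. Its *limit* is a point $x$, necessarily unique, with $d(x,p_n)\le r_n$ for all $n$. We say that $X$ *has limits* when every approximation in it has one.

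**Lemma 1.2.**

1. *$\mathbb R$ and all complete spaces have limits.*
2. *Let $(s_n)$ be dense in a pseudometric space $X$, let $Y$ have limits, and let $f_n\in Y$ satisfy $d(f_m,f_n)=d(s_m,s_n)$. Then there is an isometry $e\colon X\to Y$ with $e(s_n)=f_n$.*

*Proof.* 1. In $\mathbb R$ the limit is the cut
$$\big(\{q\mid\exists n.\ q<p_n-r_n\},\ \{q\mid\exists n.\ p_n+r_n<q\}\big).$$
Its halves are open, inhabited, rounded and disjoint. Given $q<q'$, take $n$ with $2r_n<q'-q$. Then $q+r_n<p_n$ or $p_n<q'-r_n$, so the cut is located.

Let $X$ be complete. For $z\in X$ let $\ell(z)$ be the limit of the real approximation $(d(z,p_n),r_n)$. The inequalities
$$|\ell(z)-\ell(z')|\le d(z,z')\le\ell(z)+\ell(z')$$
hold up to $2r_n$ for every $n$, hence exactly. So $d(*,z):=\ell(z)$ defines a pseudometric on $\mathbf 1+X$. Since $\ell(p_n)\le r_n$, the subset $X$ is dense, and an isometric left inverse of its inclusion sends $*$ to the limit.

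2. Let $e(x)$ be the limit of $(f_n,d(x,s_n))$, so that $e(s_n)=f_n$. Both $d(e(x),e(x'))$ and $d(x,x')$ lie within $d(x,s_m)+d(x',s_n)$ of $d(s_m,s_n)$, for all $m,n$. Hence they are equal. ∎

**Lemma 1.3.** *The metric of a CMS $X$ extends to $X^+:=\mathbf 1+X$ so that $X^+$ has limits and a dense sequence $\mathbb N\to X^+$. If $X$ is totally bounded, so is $X^+$.*

*Proof.* Given $x\in X$, there is a first term $o$ of $s$ lying in $X$. Put $d(*,x):=1+d(o,x)$. The sequence $*,s_0,s_1,\dots$ is dense, with bounds $a_k+1$ in the totally bounded case.

Given an approximation, fix $m$ with $r_m<\frac12$. All $p_k$ with $r_k<\frac12$ lie in the same summand as $p_m$. Replace each pair whose point is in the other summand by $(p_m,r_m)$. The new approximation lies in one summand, so it has a limit $x$. Then $d(x,p_n)\le2r_k+r_n$ whenever $r_k<\frac12$, so $x$ is also the limit of the original approximation. ∎

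## 2 Metrization Theorems

Quotients and embeddings both relate points of $X$ to points of $Y$. Metrization passes along any such relation that matches up small balls.

**Lemma 2.1.** *Let $\sim$ be a relation between metric spaces $X$ and $Y$. For $j$ in a countable set $J$, let $P_j=B(x_j,\lambda_j)\subseteq X$ and $Q_j=\overline B(y_j,\sigma_j)\subseteq Y$. Suppose that:*

- (T1) *for each open $U\subseteq X$ there is an open $V\subseteq Y$ such that $x\in U\Leftrightarrow y\in V$ whenever $x\sim y$;*
- (T2) *each point of $P_j$ is related to a point of $Q_j$;*
- (T3) *each $x$ is related to some $y$ for which there are indices $j$ with $x\in P_j$, $y\in Q_j$ and $\sigma_j$ arbitrarily small.*

*If $Y$ is metrized, so is $X$.*

*Proof.* Given $U$, take $V$ from (T1) and write it as an overtly indexed union $\bigcup_iB(z_i,r_i)$. By overtness, the set
$$S:=\{j\in J\mid\exists i.\ d(z_i,y_j)+\sigma_j<r_i\}$$
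is open. Any map defined on $J$ is therefore overt when restricted to $S$, because $J$ is countable. It remains to show that $U=\bigcup_{j\in S}P_j$.

If $j\in S$, then $Q_j\subseteq V$, so $P_j\subseteq U$ by (T2). Conversely, let $x\in U$ and take $y$ from (T3). Then $y\in B(z_i,r_i)$ for some $i$. Choose $j$ in (T3) with $2\sigma_j<r_i-d(z_i,y)$. Then $j\in S$ and $x\in P_j$. ∎

**Corollary 2.2.** *Let $X$ be separable and $e\colon X\to Y$ nonexpansive. Suppose each open subset of $X$ is the preimage of an open subset of $Y$. If $Y$ is metrized, so is $X$.*

*Proof.* Relate $x$ to $e(x)$. For $s_n\in X$ and $k\in\mathbb N$, pair $B(s_n,2^{-k})$ with $\overline B(e(s_n),2^{-k})$. ∎

If $U$ is open in $X$, then $U$ and $\mathbf 1+U$ are open in $X^+$. So $X$ is metrized if $X^+$ is, by Corollary 2.2. Also $X$ is compact if $X^+$ is, since $U=X$ is equivalent to $\mathbf 1+U=X^+$. By Lemma 1.3 we may therefore adopt the following convention.

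> *From now on $X$ has limits and a dense sequence $s\colon\mathbb N\to X$.*

### 2.1 Transfer via Quotients

We read a sequence as a list of proposed moves through $X$, and ignore every move that is too long.

**Theorem 2.3.** *Assume $\mathsf{AC}_\Sigma(\mathbb N,\mathbb N)$. Then $X$ is metrized if the Baire space is. If $X$ is totally bounded, it is metrized if the Cantor space is.*

*Proof.* Let $Y$ be the Baire or the Cantor space. Cut $\mathbb N$ into consecutive blocks, with block $k$ of length $1$ in the first case and of length $a_k\ge1$ in the second. For $\alpha\in Y$ let $\alpha[k]$ be the sum of $\alpha$ over block $k$.

Call $\alpha$ a *name* of $x$ when $d(x,s_{\alpha[k]})<2^{-k}$ for all $k$. Every point has a name. Indeed, choice supplies suitable indices, below $a_k$ in the second case, and we fill the blocks so as to have these sums.

Choice also gives a map $t\colon\mathbb N^3\to\mathbb N$ such that, for all $k,i,j$,
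$$\big(t(k,i,j)=j\ \text{ and }\ d(s_i,s_j)<4\cdot2^{-k}\big)\quad\text{or}\quad\big(t(k,i,j)=i\ \text{ and }\ d(s_i,s_j)>3\cdot2^{-k}\big).$$
For $\alpha\in Y$ put
$$i_0:=\alpha[0],\qquad i_k:=t(k,i_{k-1},\alpha[k]),\qquad p_k(\alpha):=s_{i_k}.$$
The point $p_k(\alpha)$ depends only on blocks $0,\dots,k$. Since $d(p_{k-1}(\alpha),p_k(\alpha))<4\cdot2^{-k}$, the pairs $(p_k(\alpha),4\cdot2^{-k})$ form an approximation. Let $q(\alpha)$ be its limit. We claim:

> $(\ast)$ If $d(x,p_k(\alpha))<2^{-k}$, and $d(x,s_{\alpha[l]})<2^{-l}$ for all $l>k$, then $d(x,p_l(\alpha))<2^{-l}$ for all $l\ge k$. Hence $q(\alpha)=x$.

By induction on $l>k$ we have $d(p_{l-1}(\alpha),s_{\alpha[l]})<3\cdot2^{-l}$. This rules out the second alternative for $t$, so $p_l(\alpha)=s_{\alpha[l]}$, which proves $(\ast)$.

Now apply Lemma 2.1, relating $q(\alpha)$ to $\alpha$. For each word $w$ that fills blocks $0,\dots,k$ for some $k$, let $\bar w$ be $w$ followed by zeros, and put
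$$P_w:=B(p_k(\bar w),2^{-k}),\qquad Q_w:=\overline B(\bar w,2^{-|w|}).$$
Every sequence beginning with $w$ lies in $Q_w$.

- For (T1) take $V=q^{-1}(U)$.
- For (T2), given $x\in P_w$, continue $w$ with the later blocks of a name of $x$, and use $(\ast)$.
- For (T3) take a name $\alpha$ of $x$. By $(\ast)$ with $k=0$, we have $q(\alpha)=x$, and $x\in P_w$ for every prefix $w$ of $\alpha$ made of whole blocks. ∎

### 2.2 Transfer via Embeddings

In this subsection we assume that strongly located subsets are subspaces. Put
$$\nu_n(x):=\min_{k\le n}d(x,s_k).$$
These nonexpansive functions measure how quickly the dense sequence approaches $x$. We ask for an ambient space in which one can read off the distances $d(x,s_n)$ and an upper bound for $\nu_n(x)$.

**Lemma 2.4.** *Let $e\colon X\to Y$ be nonexpansive. Let $\delta_n,\tau_n\colon Y\to\mathbb R$ be Lipschitz maps such that $(\tau_n(y))_n$ gets small for every $y\in Y$, and*
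$$\delta_n(e(x))=d(x,s_n),\qquad\nu_n(x)\le\tau_n(e(x))\qquad\text{for all }x\in X.$$
*If $Y$ is metrized, so is $X$. If $Y$ is compact and $\mathbb R$ is Hausdorff, then $X$ is compact.*

*Proof.* *A substitute for the distance to $e(X)$.* Define functions on $Y$ by
$$\mu_n(y):=\min_{k\le n}d(y,e(s_k)),\qquad g_n:=\max(0,\ \mu_0-\tau_0,\ \dots,\ \mu_n-\tau_n).$$
For $k>n$ we have $\mu_k-\tau_k\le\mu_n\le g_n+\tau_n$. Hence $g_n\le g_m\le g_n+\tau_n$ for $m\ge n$, and $(g_n(y),\tau_n(y))$ is an approximation in $\mathbb R$. Let $g(y)$ be its limit, and let $Z$ be the zero set of $g$.

Since $\mu_n(e(x))\le\nu_n(x)\le\tau_n(e(x))$, all the $g_n$ vanish on $e(X)$. So $e(X)\subseteq Z$. Since $\mu_n\le g_n+\tau_n\le g+2\tau_n$, we also have:

> $(\ast\ast)$ For all $y\in Y$ and $\varepsilon>0$ there is $k$ with $d(y,e(s_k))<g(y)+\varepsilon$. In particular $g\ge0$.

*$Z$ is a subspace.* Give $Y$ the new metric
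$$d'(y,y'):=\max\big(d(y,y'),\ |g(y)-g(y')|\big).$$
For $z\in Z$ we have $d'(y,z)=\max(d(y,z),g(y))$. By $(\ast\ast)$ the infimum of these numbers is $g(y)$. So $Z$ is strongly located in $(Y,d')$, and is therefore a subspace of the set $Y$.

*$e$ has a left inverse on $Z$.* The inequalities
$$d(s_m,s_n)\le\delta_m+\delta_n,\qquad\min_{k\le n}\delta_k\le\tau_n$$
hold on $e(X)$. They hold on $Z$ as well, because the functions are Lipschitz and $e(X)$ is $d$-dense in $Z$ by $(\ast\ast)$. So for $z\in Z$ the pairs $(s_n,\delta_n(z))$ form an approximation in $X$. Its limit $\rho(z)$ defines a map $\rho\colon Z\to X$ with $\rho(e(x))=x$.

*Conclusion.* Let $U\subseteq X$ be open. Then $\rho^{-1}(U)=Z\cap V$ for some open $V\subseteq Y$. Thus $U=e^{-1}(V)$, and Corollary 2.2 gives the first claim. Moreover, $U=X$ is equivalent to
$$\forall y\in Y.\ \big(g(y)=0\Rightarrow y\in V\big),$$
which is open if $\mathbb R$ is Hausdorff and $Y$ is compact. ∎

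**Theorem 2.5.** *Let $X$ be totally bounded. If the Hilbert cube is metrized, so is $X$. If the cube is compact and $\mathbb R$ is Hausdorff, then $X$ is compact.*

*Proof.* The metric of $X$ is bounded by $D:=2+\max_{i,j<a_0}d(s_i,s_j)$. Apply Lemma 2.4 with $e(x)_n:=d(x,s_n)/D$, with $\delta_n(y):=Dy_n$, and with the constant functions
$$\tau_n:=\min\big(\{D\}\cup\{2^{-k}\mid k\le n,\ a_k\le n\}\big).$$
These bound $\nu_n$ by total boundedness, and $\tau_n\le2^{-k}$ once $n\ge\max(k,a_k)$. ∎

In a Urysohn space we place each new point as far from the early terms of $(u_i)$ as the triangle inequality allows.

**Theorem 2.6.** *If a Urysohn space $\mathbb U$ is metrized, so is $X$.*

*Proof.* We recursively define $f_n\in\mathbb U$ with $d(f_k,f_l)=d(s_k,s_l)$. Let $f_0:=u_0$. Given $f_0,\dots,f_{n-1}$, put
$$\omega(p):=\min_{k<n}\big(d(s_n,s_k)+d(f_k,p)\big)\qquad(p\in\mathbb U).$$
Then $\omega$ is nonexpansive and $\omega(f_k)=d(s_n,s_k)$ for $k<n$. Also $d(p,p')\le\omega(p)+\omega(p')$, since for all $k,l<n$
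$$d(p,p')\le d(p,f_k)+d(s_k,s_n)+d(s_n,s_l)+d(f_l,p').$$
So $E$ applies to the list of pairs $(p,\omega(p))$ with $p=f_0,\dots,f_{n-1},u_0,\dots,u_{n-1}$. Let $f_n$ be the resulting point.

We claim that $\nu_i(s_n)\le d(f_n,u_i)$ for all $i,n$. If $n\le i$, the left side is $0$. If $n>i$, then by induction on $n$
$$d(f_n,u_i)=\min_{k<n}\big(d(s_n,s_k)+d(f_k,u_i)\big)\ \ge\ \min_{k<n}\big(d(s_n,s_k)+\nu_i(s_k)\big)\ \ge\ \nu_i(s_n).$$

Lemma 1.2 extends $s_n\mapsto f_n$ to an isometry $e\colon X\to\mathbb U$. By density, $\nu_i(x)\le d(e(x),u_i)$ for all $x\in X$. Apply Lemma 2.4 with $\delta_n(y):=d(y,f_n)$ and $\tau_n(y):=d(y,u_n)$. The latter gets small because $(u_n)$ is dense. ∎

Theorems 2.3, 2.5 and 2.6 together prove the Main Theorem.

*Remark.* The last embedding is also located for the original metric, which recovers [5, Proposition 4.55]. The same induction gives $d(f_n,u_i)\ge\mu_i(u_i)$, and so $d(f_n,y)\ge\mu_i(y)-2d(y,u_i)$ for all $n,i,y$. Hence $(\mu_i(y),2d(y,u_i))$ is an approximation, and its limit is the distance from $y$ to $e(X)$.

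## 3 Consequences

### 3.1 Null Sequences

The Urysohn space enters [5] because it admits located embeddings. Lemma 2.4 does not require them, so a simpler space suffices. Classically $c_0$ is universal for separable metric spaces [1], but we need much less than that theorem.

Let $c_0$ be the set of real sequences $y$ for which there exists a nonincreasing sequence $b$ that gets small and satisfies $|y_n|\le b_n$. The norm $\sup_n|y_n|$ exists, being the limit of the approximation $(\max_{k\le n}|y_k|,b_n)$.

**Theorem 3.1.** *Assume that strongly located subsets are subspaces. Then all CMSs are metrized if and only if $c_0$ is.*

*Proof.* Suppose $c_0$ is metrized. Define a nonexpansive map $e\colon X\to c_0$ by
$$e(x)_{2n}:=\nu_n(x),\qquad e(x)_{2n+1}:=2^{-n}\big(d(x,s_n)-d(s_0,s_n)\big).$$
Both entries are bounded in absolute value by $\nu_n(x)+2^{-n}d(x,s_0)$, so $e(x)\in c_0$. Apply Lemma 2.4 with $\delta_n(y):=2^ny_{2n+1}+d(s_0,s_n)$ and $\tau_n(y):=|y_{2n}|$.

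For the converse we check that $c_0$ is a CMS. The finitely supported rational sequences are dense; enumerate them as $(v_n)$. Given an approximation $(p^k,r_k)$ in $c_0$, let $y_n$ and $b_n$ be the limits of
$$(p^k_n,\ r_k)_k\qquad\text{and}\qquad\big(\textstyle\sup_{i\ge n}|p^k_i|,\ r_k\big)_k.$$
Then $b$ witnesses $y\in c_0$, and $y$ is the limit. So $c_0$ has limits. For a dense isometry $f$ with domain $c_0$, Lemma 1.2(2) now extends $f(v_n)\mapsto v_n$ to an isometry, which is a left inverse of $f$ by density. ∎

### 3.2 The Gros Topos

Consider sheaves, for open covers, on a small skeleton of the separable metrizable spaces. We reason classically about this site. Let $\Sigma(A)$ be the set of open subsets of $A$, so that finite meets and countable joins are intersections and unions.

We use the standard fact that the Dedekind reals of this topos are the sheaf $C(-,\mathbb R)$, with pointwise operations and order [6, VI.9]. Strict inequalities then have open truth values, so this sheaf is our $\mathbb R$.

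**Theorem 3.2** ([5, Section 5.4]). *In this topos every CMS is metrized and every CTB is compact.*

*Proof.* We verify the hypotheses of Theorems 3.1 and 2.5. The first two steps are variants of arguments in [5].

*$\mathbb R$ is Hausdorff and zero sets are subspaces.* At stage $A$, let $t$ be a real and let $p$ be a truth value that is open under the assumption $t=0$. Over the closed set $F=t^{-1}(0)$, the value $p$ is given by a relatively open $O\subseteq F$. A map into $A$ forces $(t=0\Rightarrow p)$ exactly when it lands in the open set $O\cup(A\setminus F)$. So this implication is open, and in particular $\mathbb R$ is Hausdorff.

It follows that an open subset $U$ of the zero set of $g\colon Y\to\mathbb R$ extends to the open set $\{y\mid g(y)=0\Rightarrow y\in U\}$. Strongly located sets are zero sets, so they are subspaces.

*Representable spaces.* Let $Y$ be a separable metric space with a countable basis of balls $B_j$. By the Yoneda lemma, an open subset of $C(-,Y)$ at stage $A$ is an open set $U\subseteq A\times Y$. Let $O_j\subseteq A$ be the largest open set with $O_j\times B_j\subseteq U$. The sets $O_j$ define an internally open $S\subseteq\mathbb N$, and the equality $U=\bigcup_jO_j\times B_j$ says internally that $U=\bigcup_{j\in S}B_j$. So $C(-,Y)$ is metrized by the pointwise metric.

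A map into $A$ forces $\forall y.\,y\in U$ exactly when it lands in $\{a\mid\{a\}\times Y\subseteq U\}$. If $Y$ is compact, this set is open by the tube lemma, so $C(-,Y)$ is compact.

*The Hilbert cube and $c_0$ are representable.* A sequence of reals at stage $A$ is a sequence of continuous functions $y_n$ on $A$, which settles the case of the cube. Such a sequence lies in the internal $c_0$ exactly when, locally on $A$, we have $|y_n|\le b_n$ for continuous functions $b_n$ decreasing pointwise to $0$.

In that case, for each point and each $\varepsilon>0$, some tail of $(y_n)$ is bounded by $\varepsilon$ near that point. So $y$ is a continuous map into the classical $c_0$. Conversely, for such a map take $b_n=\sup_{k\ge n}|y_k|$. In both spaces the internal metric is the pointwise one, since it is the limit of an approximation and the inequalities defining a limit hold pointwise. ∎
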